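\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FD}{\operatorname{FD}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ihead}{I_{\mathrm{head}}}
\newcommand{\Ilast}{I_{\mathrm{last}}}

\title{Quasidiagonality of traces is not homotopy invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct homotopy equivalent separable C*-algebras $A$ and $B$ such that every amenable trace on $B$ is quasidiagonal, while $A$ has a faithful amenable trace which is not. This answers a question of Neagu and shows that exactness cannot be removed from Shulman's homotopy invariance theorem. Both algebras are residually finite-dimensional and KK-equivalent to $\C$.

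\noindent We also prove that the property that all hyperlinear traces are MF is not homotopy invariant. These results have several applications:
\begin{itemize}
\item The Tikuisis--White--Winter theorem fails without exactness, even for simple quasidiagonal C*-algebras satisfying the UCT;
\item A trace can be both amenable and MF without being quasidiagonal;
\item Quasidiagonality of all amenable traces passes neither to split extensions nor to full free products.
\end{itemize}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Approximation by matrices in operator norm is remarkably insensitive to deformation. Voiculescu \cite{Voiculescu} proved that quasidiagonality of a C*-algebra depends only on its homotopy type, and Shulman \cite{Shulman} proved the same for the MF property. In classification theory one needs matrix approximations which also recover a given trace, and it is natural to expect that these survive homotopies too.

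Neagu \cite{Neagu} asked whether the property that all amenable traces are quasidiagonal is homotopy invariant. All previous results pointed to a positive answer. Cones have this property by a theorem of Brown, Carri\'on and White \cite{BCW}. Neagu proved that it passes from $B$ to any exact algebra $A$ which has a faithful amenable trace and is homotopy dominated by $B$. Shulman \cite[Theorem 28, Corollary 32]{Shulman} used her homotopy lifting theorems to show that exactness of either $A$ or $B$ is enough.

\medskip

In this paper we show that the answer in general is negative. Below, RFD stands for residually finite-dimensional.

\medskip

{\bf Theorem.} {\it (Theorem \ref{main}) There are homotopy equivalent separable unital RFD C*-algebras $A$ and $B$, both KK-equivalent to $\C$, such that every amenable trace on $B$ is quasidiagonal and $A$ has a faithful amenable trace which is not quasidiagonal.}

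\medskip

Amenable traces which are not quasidiagonal were found only recently. Ozawa \cite{Ozawa} proved that the hyperfinite II$_1$ factor is not quasidiagonal, by linking the Kazhdan projections of a sequence of irreducible representations of a property (T) group. Moradi \cite{Moradi} proved that quasidiagonal traces need not form a face, by joining two such sequences at a place of negligible trace. We use both ideas. In these papers the obstruction is an equality between ranks of projections.

Two further ingredients are needed here. First, the obstruction has to be present in $B$ without affecting any trace on $B$. We attach it to a sparse set of irreducible representations of $SL_3(\Z)$, and give $B$ so many finite-dimensional representations avoiding this set that every amenable trace can be approximated. A mapping cylinder then forces the approximations to use the sparse set. Second, we tensor with a Razak building block. This kills the K-theory, and the equality of ranks with it. What remains is an inequality which allows ranks to decay at most exponentially, and we defeat this decay by letting the dimensions grow faster.

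\medskip

Our next result concerns the property that all hyperlinear traces are MF. By \cite[Corollaries 34 and 35]{Shulman} it passes from $B$ to every algebra homotopy dominated by $B$, provided that $B$ is nuclear or Hilbert--Schmidt stable. This too fails in general, and one group C*-algebra gives a counterexample for both properties.

\medskip

{\bf Theorem.} {\it (Theorem \ref{mainMF}) Let $G=\Z[1/2]^3\rtimes(SL_3(\Z)\times\Z)$, where $\Z$ acts by powers of $2$. Every trace on $C^*(G)$ is quasidiagonal, but the homotopy equivalent algebra $C^*(G)\ast C[0,1]$ has an amenable trace which is not MF.}

\medskip

Here the obstruction is the one Eckhardt \cite{Eckhardt} used to produce non-MF groups, and the point is that no trace on $C^*(G)$ detects it. For the hyperlinear property we again obtain RFD examples with faithful traces ({\bf Corollary \ref{MFRFD}}).

\medskip

The first application deals with the Tikuisis--White--Winter theorem \cite{TWW}. In the form due to Gabe \cite{Gabe} (see also \cite{Schafhauser}), it says that an amenable trace on a separable exact C*-algebra satisfying the UCT is quasidiagonal if the trace is faithful or the algebra is quasidiagonal. Since ranks of projections are K-theoretic data, the examples in \cite{Ozawa, Moradi} leave room to hope that the UCT alone excludes such obstructions. It does not.

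\medskip

{\bf Theorem.} {\it (Theorem \ref{simple}) There is a simple separable unital quasidiagonal C*-algebra which satisfies the UCT and has an amenable trace that is not quasidiagonal.}

\medskip

The definition of a quasidiagonal trace asks for complete positivity and for approximate multiplicativity in norm. Using Shulman's homotopy lifting theorem we show that it can be possible to achieve each of these, but not both: there is a faithful trace on an RFD algebra which is amenable and MF but not quasidiagonal ({\bf Theorem \ref{amenableMF}}). The last application concerns extensions, free products and liftings ({\bf Corollaries \ref{permanence} and \ref{lifting}}).

By the results quoted above, the algebras in Theorems \ref{main} and \ref{simple} are necessarily non-exact. They say nothing about the open problem of whether all traces on nuclear C*-algebras are quasidiagonal.

\section{Preliminaries}

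Tensor products are minimal, free products are full and unital, and $A^+$ is the unitization of $A$. We write $\Tr$ and $\|\cdot\|_{\HS}$ for the unnormalized trace and Hilbert--Schmidt norm, and $\tr$ and $\|\cdot\|_2$ for their normalized versions on $M_n$.

\medskip

{\bf Traces.}

\medskip

A trace means a tracial state. Let $A$ be separable and unital. A trace $\tau$ on $A$ is {\it amenable} if there are ucp maps $\phi_k:A\to M_{n_k}$ such that $\tr\circ\phi_k\to\tau$ pointwise and
$$\|\phi_k(xy)-\phi_k(x)\phi_k(y)\|_2\to0,\qquad x,y\in A.$$
It is {\it quasidiagonal} if the last convergence can be arranged in operator norm. Using ccp maps gives the same notions.

A trace is {\it hyperlinear} if it equals $\tr\circ f$ for a unital $\ast$-homomorphism $f$ from $A$ to a tracial ultraproduct
$$\mathcal M=\prod M_{n_k}\big/\oplus_{2,\omega}M_{n_k}.$$
It is {\it MF} if $f$ can be chosen to lift to a unital $\ast$-homomorphism into $\prod M_{n_k}/\oplus M_{n_k}$. We use the following standard facts (see \cite[Section 3]{Brown} and \cite[Chapter 6]{BO}).

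\begin{itemize}
\item[(T1)] Each of these four classes of traces is convex, weak* closed, and preserved by composition with unital $\ast$-homomorphisms.
\item[(T2)] The amenable traces form a face of the set of all traces.
\item[(T3)] If $A$ is the closure of an increasing union of unital subalgebras, and $\tau$ is amenable on each of them, then $\tau$ is amenable. This follows from Arveson's extension theorem.
\end{itemize}

Let $\FD(A)$ be the weak* closure of the set of traces $\tr\circ\theta$, where $\theta$ is a unital finite-dimensional representation. It is convex and consists of quasidiagonal traces. If $A$ is RFD, then $\FD(A)$ contains a faithful trace.

By Stinespring's theorem we can write $\phi_k=P_k\Pi_k(\cdot)P_k$, with $\Pi_k$ a unital representation and $P_k$ a projection of rank $n_k$. Since
$$\|(1-P_k)\Pi_k(y)P_k\|_{\HS}^2=\Tr\big(\phi_k(y^*y)-\phi_k(y)^*\phi_k(y)\big),$$
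the maps $\phi_k$ are approximately multiplicative in $\|\cdot\|_2$ if and only if
\begin{equation}\label{Folner}
\|[\Pi_k(y),P_k]\|_{\HS}=o(\sqrt{n_k}),\qquad y\in A.
\end{equation}
It is enough to check (\ref{Folner}) on generators. When it holds, every cluster point of $(\tr\circ\phi_k)$ is an amenable trace.

\medskip

{\bf Mapping cylinders and homotopy lifting.}

\medskip

The mapping cylinder of a unital $\ast$-homomorphism $\rho:B\to C$ is
$$Z_\rho=\{(\eta,y)\in C([0,1],C)\oplus B\;|\;\eta(0)=\rho(y)\}.$$
We put $\ev_t(\eta,y)=\eta(t)$ and identify $B$ with the subalgebra of pairs in which $\eta$ is constant. The maps $(\eta,y)\mapsto(\eta(t\,\cdot),y)$ show that $B\subset Z_\rho$ is a homotopy equivalence.

The next result is used only in the last two sections.

\begin{theorem}[{Shulman \cite[Theorem 11, Proposition 23]{Shulman}}]\label{HL}
Let $A$ be separable and let $f_0,f_1:A\to\mathcal M$ be homotopic unital $\ast$-homomorphisms. If $f_0$ lifts to a discrete asymptotic homomorphism into $\prod M_{n_k}$, for instance to a $\ast$-homomorphism, then $\tr\circ f_1$ is MF.
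\end{theorem}

{\bf Kazhdan projections.}

\medskip

Let $\Gamma$ be a discrete group with property (T), such as $SL_3(\Z)$ or $\Z^3\rtimes SL_3(\Z)$ \cite{BHV}, and let $S$ be a finite generating set. Given a unitary representation $\pi$ of $\Gamma$, let $E$ be the orthogonal projection from the Hilbert--Schmidt operators onto those commuting with $\pi(\Gamma)$. Then $E(Y)$ lies in the closed convex hull of the conjugates of $Y$. There is $\kappa>0$, independent of $\pi$ and $Y$, such that
\begin{equation}\label{gap}
\kappa\|Y-E(Y)\|_{\HS}\le\max_{s\in S}\|\pi(s)Y\pi(s)^*-Y\|_{\HS}.
\end{equation}

The algebra $C^*(\Gamma)$ contains the {\it Kazhdan projection} $p_\Gamma$, which acts in each representation as the projection onto the invariant vectors \cite{AW}. Let $\sigma$ be an irreducible representation on a space $H_\sigma$ of finite dimension $d_\sigma$. We let
$$p_\sigma\in C^*(\Gamma)\otimes B(\bar H_\sigma)$$
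be the image of $p_\Gamma$ under $\gamma\mapsto\gamma\otimes\bar\sigma(\gamma)$. If $H_\sigma\otimes K_\sigma$ is the $\sigma$-isotypic subspace of $\pi$, then $(\pi\otimes\id)(p_\sigma)$ projects onto $\xi_\sigma\otimes K_\sigma$. Here $\xi_\sigma\in H_\sigma\otimes\bar H_\sigma$ is the unit vector corresponding to the operator $d_\sigma^{-1/2}1$. Hence
\begin{equation}\label{central}
z_\sigma=d_\sigma(\id\otimes\Tr)(p_\sigma)
\end{equation}
is the central projection of $C^*(\Gamma)$ which cuts out the $\sigma$-isotypic subspace, and $p_\sigma\le z_\sigma\otimes1$. We keep the notation $p_\sigma$, $z_\sigma$ for the images of these elements under $\ast$-homomorphisms defined on $C^*(\Gamma)$.

\begin{lemma}\label{Plancherel}
For every finite rank operator $X$ on the space of $\pi$,
$$\|E(XX^*)\|_{\HS}^2=\sum_\sigma d_\sigma\Tr\Big(\big((X^*\otimes1)p_\sigma(X\otimes1)\big)^2\Big),$$
where $\sigma$ runs over the classes of finite-dimensional irreducible representations.
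\end{lemma}
\begin{proof}
A compact operator commuting with $\pi(\Gamma)$ is supported on the closed span of the finite-dimensional subrepresentations. So $E(XX^*)=\bigoplus_\sigma1_{H_\sigma}\otimes Y_\sigma$, where $Y_\sigma=(\tr\otimes\id)(z_\sigma XX^*z_\sigma)$. The square of its Hilbert--Schmidt norm is $\sum_\sigma d_\sigma\Tr(Y_\sigma^2)$. Identify $K_\sigma$ with the range of $p_\sigma$. Then $Y_\sigma=WW^*$ for $W=p_\sigma(X\otimes1)$, and $\Tr((WW^*)^2)=\Tr((W^*W)^2)$.
\end{proof}

\section{Chains of representations}\label{chains}

In this section and the next, $\Gamma=SL_3(\Z)$.

\subsection{A Razak building block}
We use the following algebra from \cite{Razak}:
$$R=\{f\in C([0,1],M_2)\;|\;f(0)=\diag(\lambda,0),\ f(1)=\diag(\lambda,\lambda)\text{ for some }\lambda\in\C\}.$$
Its irreducible representations are the character $\chi(f)=\lambda$ and the evaluations at points of $(0,1)$. The exponential map of the extension
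$$0\to C_0((0,1),M_2)\to R\to\C\to0$$
is multiplication by $\pm(2-1)$ on $\Z$, so $K_*(R)=0$. Since $R$ is of type I it satisfies the UCT \cite{RS}, and therefore it is KK-equivalent to $0$. Consequently $(D\otimes R)^+$ is KK-equivalent to $\C$ for every separable $D$.

Let $g(t)=\max(0,4t-3)$, and define positive contractions $a,b\in R$ by
$$a(t)=\diag(1,t),\qquad b=g(a).$$
Then $\chi(a)=\chi(b)=1$. No irreducible representation of $R$ vanishes on $b$, so $b$ generates $R$ as a closed ideal. We fix $L\ge1$ and $c_1,\dots,c_L\in R$ such that
\begin{equation}\label{full}
\Big\|a-\sum_{i=1}^Lc_i^*bc_i\Big\|<\frac14.
\end{equation}
We also fix an even integer $m$ with $4^m\ge2L$ and put $\delta=4^{-m-1}$.

\subsection{Chains}
By an {\it $n$-chain} we mean a sequence $\sigma_1,\dots,\sigma_r$ of pairwise inequivalent non-trivial irreducible representations of $\Gamma$, of finite dimensions $d_1,\dots,d_r$, together with an index $\ell<r$, such that
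\begin{itemize}
\item[(C1)] $\delta\le d_{j+1}/d_j\le\delta^{-1}$ for all $j<r$;
\item[(C2)] $d_\ell\le\frac1n(d_1+\dots+d_\ell)$;
\item[(C3)] $d_r\ge L^r(d_1+\dots+d_\ell)$.
\end{itemize}
We call $\sigma_1,\dots,\sigma_\ell$ the {\it head} of the chain.

\begin{lemma}\label{chainsExist}
For every $n$ and every finite set $F$ of irreducible representations of $\Gamma$ there is an $n$-chain with no member in $F$.
\end{lemma}
\begin{proof}
For $i\ge1$ Bertrand's postulate gives a prime $q$ with $2^i<q<2^{i+1}$. The action of $\Gamma$ on the projective plane over $\mathbb F_q$ is $2$-transitive. So the functions with mean zero form an irreducible representation $\nu_i$ of dimension $q^2+q$, and
$$4^i<\dim\nu_i<4^{i+1}.$$
Choose $i_0$ such that $\nu_i\notin F$ for $i\ge i_0$. Take the representations $\nu_i$ with indices
$$\underbrace{i_0+2(\ell-1),\ \dots,\ i_0+2,\ i_0}_{\text{head}},\quad i_0+1,\ i_0+1+m,\ \dots,\ i_0+1+(r-\ell-1)m.$$
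The indices are distinct because $m$ is even. Consecutive ones differ by at most $m$, which gives (C1). Condition (C2) holds if $\ell$ is large. Fix such an $\ell$. Since $d_r\ge(2L)^{r-\ell-1}$, condition (C3) holds if $r$ is large.
\end{proof}

Let $\mathcal U$ be the universal unital C*-algebra generated by a unitary representation of $\Gamma$ and a contraction $x$. To a chain we associate a representation of $\mathcal U$ on $H_{\sigma_1}\oplus\dots\oplus H_{\sigma_r}$. The group acts by $\sigma_1\oplus\dots\oplus\sigma_r$, and $x$ acts by $\sum_{j<r}v_{\sigma_j}$, where
$$v_{\sigma_j}:H_{\sigma_j}\to H_{\sigma_{j+1}}$$
is a chosen partial isometry of rank $\min(d_j,d_{j+1})$. This representation is irreducible. Indeed, an operator commuting with $\Gamma$ is a scalar on each summand, and commutation with $x$ makes these scalars equal.

\subsection{An algebra whose amenable traces are quasidiagonal}
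For a finite set $F$ of non-trivial finite-dimensional irreducible representations of $\Gamma$, we say that a representation of $\mathcal U$ {\it avoids} $F$ if its restriction to $\Gamma$ contains no member of $F$. Let $T_F$ be the weak* closure of the normalized traces of the finite-dimensional representations of $\mathcal U$ that avoid $F$. The next lemma is a variant of an argument of Kirchberg \cite{Kirchberg}.

\begin{lemma}\label{avoid}
If $\tau$ is an amenable trace on $\mathcal U$ and $\tau(z_\sigma)=0$ for all $\sigma\in F$, then $\tau\in T_F$.
\end{lemma}
\begin{proof}
Choose $\Pi_k$ and $P_k$ for $\tau$ as in (\ref{Folner}), and let $Y_k=E(P_k)$. Then $0\le Y_k\le1$, and $\|Y_k-P_k\|_{\HS}=o(\sqrt{n_k})$ by (\ref{gap}). The spectral projection $Q_k'=1_{(1/2,1]}(Y_k)$ has finite rank and commutes with $\Pi_k(\Gamma)$. Moreover
$$\|Q_k'-Y_k\|_{\HS}\le2\|Y_k-Y_k^2\|_{\HS}\le6\|Y_k-P_k\|_{\HS}.$$
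Put $z=\sum_{\sigma\in F}z_\sigma$ and $Q_k=Q_k'\Pi_k(1-z)$. This is a projection commuting with $\Pi_k(\Gamma)$. Since $\tau(z)=0$, we have $\|P_k\Pi_k(z)\|_{\HS}=o(\sqrt{n_k})$. Therefore $\|Q_k-P_k\|_{\HS}=o(\sqrt{n_k})$. In particular $\Tr Q_k/n_k\to1$, and (\ref{Folner}) holds with $Q_k$ in place of $P_k$.

Define a representation $\theta_k$ of $\mathcal U$ on the range of $Q_k$ by restricting the action of $\Gamma$ and sending $x$ to $Q_k\Pi_k(x)Q_k$. It avoids $F$. For every word $y$ in $x$, $x^*$ and elements of $\Gamma$, induction on the length gives
$$\|\theta_k(y)-Q_k\Pi_k(y)Q_k\|_{\HS}=o(\sqrt{n_k}).$$
Thus $\tr\circ\theta_k\to\tau$.
\end{proof}

Fix a metric for the weak* topology on the traces of $\mathcal U$. We choose chains and finite sets $W_n$ of finite-dimensional representations of $\mathcal U$ alternately. Step $n$ has two parts.
\begin{itemize}
\item[(1)] Using Lemma \ref{chainsExist}, choose an $n$-chain none of whose members occurs in an earlier chain or in a representation from $W_1\cup\dots\cup W_{n-1}$. Let $\rho_n:\mathcal U\to B(H_n)$ be the associated representation, and let $F_n$ be the set of members of the first $n$ chains.
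\item[(2)] Using compactness, choose a finite set $W_n$ of finite-dimensional representations avoiding $F_n$ whose normalized traces are $\frac1n$-dense in $T_{F_n}$.
\end{itemize}
Let $B_0$ be the image of $\mathcal U$ under the direct sum of all the $\rho_n$ and all the representations in $\bigcup_nW_n$. We call these the {\it defining representations} of $B_0$. The algebra $B_0$ is separable, unital and RFD. By construction:
\begin{equation}\label{isolated}
\text{a member of the $n$-th chain occurs in no defining representation except $\rho_n$.}
\end{equation}
Finally, put
$$B=(B_0\otimes R)^+.$$

\begin{proposition}\label{good}
Every amenable trace on $B_0$ belongs to $\FD(B_0)$, and every amenable trace on $B$ belongs to $\FD(B)$.
\end{proposition}
\begin{proof}
Let $z_n\in B_0$ be the sum of the $z_\sigma$ over the members of the $n$-th chain. By (\ref{isolated}), the $z_n$ are orthogonal central projections, and $\rho_n$ identifies $z_nB_0$ with $B(H_n)$. So an amenable trace $\tau$ on $B_0$ decomposes as
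$$\tau=\sum_n\tau(z_n)\,\tr\circ\rho_n+\tau',$$
where $\tau'$ is a positive tracial functional vanishing on all the $z_n$. Suppose $\tau'\ne0$, and let $\tau''$ be its normalization. It is amenable by (T2). By Lemma \ref{avoid} its pullback to $\mathcal U$ lies in $T_{F_n}$ for every $n$. Hence $\tau''$ is a limit of traces $\tr\circ\theta_n$ with $\theta_n\in W_n$. Each $\theta_n$ factors through $B_0$, so $\tau''\in\FD(B_0)$. Since $\FD(B_0)$ is closed and convex, $\tau\in\FD(B_0)$.

For $B$, by (T1), (T2) and the Krein--Milman theorem it suffices to consider an amenable trace $\tau$ which is extreme among all traces. Its GNS representation is factorial. If it vanishes on $B_0\otimes R$, then $\tau$ is a character. Otherwise it is given by commuting non-degenerate representations $\pi_0$ of $B_0$ and $\pi_1$ of $R$. The representation $\pi_1$ is factorial, so $\pi_1(R)$ is isomorphic to $\C$ or $M_2$. Therefore $\tau=\tau_0\otimes(\tr\circ\pi_1)$ on $B_0\otimes R$, for a trace $\tau_0$ on $B_0$.

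Choose a positive contraction $f\in R$ with $\pi_1(f)=1$, and let $\phi_k$ witness the amenability of $\tau$. The ccp maps $y\mapsto\phi_k(y\otimes f)$ recover $\tau_0$. They are approximately multiplicative in $\|\cdot\|_2$, because $y\otimes(f-f^2)$ is in the kernel of the GNS representation. So $\tau_0$ is amenable. By the first part $\tau_0\in\FD(B_0)$, and hence $\tau\in\FD(B)$.
\end{proof}

\section{Mapping cylinders and quasidiagonal traces}\label{cylinder}

Let $\rho=(\rho_n):B_0\to\prod_nB(H_n)$. Let $e_n\in B(H_n)$ be the projection onto the summands in the head of the $n$-th chain. Put
$$e=(e_n),\qquad C=C^*(\rho(B_0),e)\subset\prod_nB(H_n).$$
The projection $e_n$ commutes with $\rho_n(\Gamma)$, and by (C2)
$$\|[\rho_n(x),e_n]\|_{\HS}^2\le d_\ell\le\tfrac1n\Tr e_n.$$
So the compressions by $e_n$ satisfy (\ref{Folner}). They give an amenable trace $\tau_C$ on $C$ with $\tau_C(e)=1$.

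Let $Z=Z_\rho$ be the mapping cylinder of $\rho:B_0\to C$, and put
$$A=(Z\otimes R)^+.$$
Let $\tau_A$ be the composition of $\tau_C$ with the unital extension $A\to C$ of $\ev_1\otimes\chi$. It is an amenable trace. Our goal is to show that it is not quasidiagonal.

\medskip

Let $I$ be the set of members of all the chains. Let $\Ihead\subset I$ be the union of the heads, and $\Ilast\subset I$ the set of last members. For $\sigma\in I\setminus\Ilast$ we write $\sigma'$ for the next member of its chain.

Suppose that $\phi_k:A\to M_{n_k}$ are ucp maps which are approximately multiplicative in operator norm. For $\sigma\in I$ define a ccp map
$$\phi_{k,\sigma}:R\to M_{n_k}\otimes B(\bar H_\sigma),\qquad\phi_{k,\sigma}(f)=(\phi_k\otimes\id)(p_\sigma\otimes f).$$
Here and below we reorder tensor factors, so that $p_\sigma\otimes f$ lies in $(B_0\otimes R)\otimes B(\bar H_\sigma)$. By (\ref{central}),
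\begin{equation}\label{mass}
d_\sigma\Tr\phi_{k,\sigma}(f)=\Tr\phi_k(z_\sigma\otimes f).
\end{equation}
Let $N_{k,\sigma}$ be the number of eigenvalues of $\phi_{k,\sigma}(a)$ greater than $1/2$, counted with multiplicity. What matters in the next lemma is that the estimates are uniform in $\sigma$.

\begin{lemma}\label{ranks}
There are $\epsilon_k\to0$ such that for all sufficiently large $k$:
\begin{itemize}
\item[(i)] $N_{k,\sigma}\le L\,N_{k,\sigma'}$ for all $\sigma\in I\setminus\Ilast$;
\item[(ii)] $\Tr(\phi_{k,\sigma}(b)^2)\le N_{k,\sigma}+\epsilon_k\Tr\phi_{k,\sigma}(b)$ for all $\sigma\in I$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D=B(\bigoplus_{\sigma\in I}\bar H_\sigma)$. The ucp maps
$$\Phi_k=\phi_k\otimes\id:A\otimes D\to M_{n_k}\otimes D$$
are approximately multiplicative in norm on elementary tensors, hence on all of $A\otimes D$. They are $D$-bimodule maps, so they respect block decompositions indexed by $I$.

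Let $p\in B_0\otimes D$ be the image of $p_\Gamma$ under $\gamma\mapsto\gamma\otimes\bigoplus_\sigma\bar\sigma(\gamma)$. It is block diagonal with blocks $p_\sigma$. Let $V\in D$ act as $\bar v_\sigma:\bar H_\sigma\to\bar H_{\sigma'}$ for $\sigma\notin\Ilast$, and as $0$ on the other summands. Following the idea of \cite{Ozawa}, consider
$$y=p(x\otimes V)p\in B_0\otimes D.$$
Its only non-zero blocks are $y_\sigma=p_{\sigma'}(x\otimes\bar v_\sigma)p_\sigma$, for $\sigma\notin\Ilast$. We claim that
\begin{equation}\label{shift}
y_\sigma^*y_\sigma=\lambda_\sigma p_\sigma,\qquad\text{where }\lambda_\sigma=\frac{\min(d_\sigma,d_{\sigma'})}{\max(d_\sigma,d_{\sigma'})}\ge\delta.
\end{equation}
It is enough to check this in each defining representation of $B_0$. Suppose $\sigma$ belongs to the $n$-th chain. By (\ref{isolated}), both sides vanish in all of them except $\rho_n$. In $\rho_n$, the elements $p_\sigma$ and $p_{\sigma'}$ become the rank one projections onto $\xi_\sigma$ and $\xi_{\sigma'}$, and
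$$\langle(\rho_n(x)\otimes\bar v_\sigma)\xi_\sigma,\xi_{\sigma'}\rangle=\frac{\Tr(v_\sigma v_\sigma^*)}{\sqrt{d_\sigma d_{\sigma'}}}=\lambda_\sigma^{1/2}.$$
Together with (C1) this proves (\ref{shift}).

Since $\sigma\mapsto\sigma'$ is injective, $y^*y$ is block diagonal, and its spectrum lies in $\{0\}\cup[\delta,1]$. So the partial isometry $u$ in the polar decomposition of $y$ belongs to $B_0\otimes D$. It satisfies $pu=u$. For $\sigma\notin\Ilast$ it maps the block $\sigma$ to the block $\sigma'$, and the $\sigma$-block of $u^*u$ is $p_\sigma$. As $g(p\otimes a)=p\otimes b$, inequality (\ref{full}) gives
$$\Big\|u^*u\otimes a-\sum_{i=1}^L(u\otimes c_i)^*\,g(p\otimes a)\,(u\otimes c_i)\Big\|<\frac14.$$
Approximating $g$ by polynomials, we see that
$$\epsilon_k:=\|\Phi_k(p\otimes b)-g(\Phi_k(p\otimes a))\|\to0.$$
Hence for all large $k$
\begin{equation}\label{uniform}
\Big\|\Phi_k(u^*u\otimes a)-\sum_{i=1}^L\Phi_k(u\otimes c_i)^*\,g(\Phi_k(p\otimes a))\,\Phi_k(u\otimes c_i)\Big\|<\frac12.
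\end{equation}

The operator $g(\Phi_k(p\otimes a))$ is block diagonal. Its $\sigma$-block is $g(\phi_{k,\sigma}(a))$, which has rank at most $N_{k,\sigma}$. For $\sigma\notin\Ilast$, the $\sigma$-block of (\ref{uniform}) says that $\phi_{k,\sigma}(a)$ is within $1/2$ of an operator of the form
$$\sum_{i=1}^LX_i^*\,g(\phi_{k,\sigma'}(a))\,X_i.$$
This has rank at most $LN_{k,\sigma'}$, and (i) follows.

Similarly, the positive contraction $\phi_{k,\sigma}(b)$ is within $\epsilon_k$ of $g(\phi_{k,\sigma}(a))$. So at most $N_{k,\sigma}$ of its eigenvalues exceed $\epsilon_k$, which gives (ii).
\end{proof}

\begin{proposition}\label{bad}
The trace $\tau_A$ is not quasidiagonal.
\end{proposition}
\begin{proof}
Suppose that the maps $\phi_k$ above also satisfy $\tr\circ\phi_k\to\tau_A$. We will obtain incompatible estimates for
$$\Sigma_k=\sum_{\sigma\in\Ihead}d_\sigma\Tr(\phi_{k,\sigma}(b)^2).$$
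Let $h=(\eta,0)\in Z$, where $\eta(t)=te$. This is a positive contraction commuting with $\Gamma$. For every finite-dimensional irreducible representation $\sigma$ of $\Gamma$ we have
\begin{equation}\label{support}
hz_\sigma=0\quad\text{unless }\sigma\in\Ihead.
\end{equation}
Since $\tau_C(e)=1$,
\begin{equation}\label{values}
\tau_A((1-h)\otimes a)=0,\qquad\tau_A(h\otimes b)=1.
\end{equation}

\medskip

{\it Claim 1:} $\Sigma_k=o(n_k)$.

{\it Proof of Claim 1:} By (\ref{support}), every finite sum of the orthogonal projections $z_\sigma$, $\sigma\in\Ilast$, is dominated by $1-h$. Also $N_{k,\sigma}\le2\Tr\phi_{k,\sigma}(a)$. So (\ref{mass}) and (\ref{values}) give
$$\sum_{\sigma\in\Ilast}d_\sigma N_{k,\sigma}\le2\Tr\phi_k((1-h)\otimes a)=o(n_k).$$
Let $k$ be large enough for Lemma \ref{ranks}. In any one of our chains $\sigma_1,\dots,\sigma_r$, part (i) gives $N_{k,\sigma_j}\le L^rN_{k,\sigma_r}$ for all $j$. By (C3),
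$$\sum_{j\le\ell}d_jN_{k,\sigma_j}\le L^r(d_1+\dots+d_\ell)N_{k,\sigma_r}\le d_rN_{k,\sigma_r}.$$
Summing over the chains we get $\sum_{\sigma\in\Ihead}d_\sigma N_{k,\sigma}=o(n_k)$. Now part (ii) and (\ref{mass}) yield
$$\Sigma_k\le\sum_{\sigma\in\Ihead}d_\sigma N_{k,\sigma}+\epsilon_k\sum_{\sigma\in\Ihead}\Tr\phi_k(z_\sigma\otimes b)\le o(n_k)+\epsilon_kn_k.$$

\medskip

{\it Claim 2:} $\Sigma_k\ge(1-o(1))n_k$.

{\it Proof of Claim 2:} Write $\phi_k=P_k\Pi_k(\cdot)P_k$, so that (\ref{Folner}) holds. The group $\Gamma$ acts by unitary multipliers of $Z\otimes R$. This gives a unitary representation $\pi_k$ on the essential subspace of $\Pi_k(Z\otimes R)$, which we extend trivially to the orthogonal complement. Put
$$T_k=\Pi_k(h^{1/2}\otimes b^{1/2}),\qquad Y_k=T_kP_kT_k.$$
Then $T_k$ commutes with $\pi_k(\Gamma)$. The positive contractions $\phi_k(h\otimes b)$ have normalized traces tending to $1$ by (\ref{values}), so
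$$\|Y_k\|_{\HS}^2=\Tr(\phi_k(h\otimes b)^2)=(1-o(1))n_k.$$
For $s\in S\cup\{1\}$, the operator $w=\pi_k(s)T_k$ equals $\Pi_k(sh^{1/2}\otimes b^{1/2})$ and satisfies $ww^*=T_k^2$. By (\ref{Folner}),
$$\|\pi_k(s)Y_k\pi_k(s)^*-P_kT_k^2\|_{\HS}=\|[w,P_k]w^*\|_{\HS}=o(\sqrt{n_k}).$$
Comparing $s\in S$ with $s=1$ and applying (\ref{gap}), we obtain
\begin{equation}\label{invariant}
\|E(Y_k)\|_{\HS}^2=(1-o(1))n_k.
\end{equation}
On the other hand, Lemma \ref{Plancherel} with $X=T_kP_k$ gives
$$\|E(Y_k)\|_{\HS}^2=\sum_\sigma d_\sigma\Tr(X_{k,\sigma}^2),\qquad X_{k,\sigma}=(\phi_k\otimes\id)\big((h\otimes1)p_\sigma\otimes b\big).$$
By (\ref{support}), $X_{k,\sigma}=0$ unless $\sigma\in\Ihead$. Since $h\otimes1$ commutes with $p_\sigma$, for $\sigma\in\Ihead$ we have $0\le X_{k,\sigma}\le\phi_{k,\sigma}(b)$, and so $\Tr(X_{k,\sigma}^2)\le\Tr(\phi_{k,\sigma}(b)^2)$. Thus $\|E(Y_k)\|_{\HS}^2\le\Sigma_k$, and Claim 2 follows from (\ref{invariant}).

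\medskip

The two claims contradict each other.
\end{proof}

\begin{theorem}\label{main}
The C*-algebras $A$ and $B$ are separable, unital, RFD, homotopy equivalent to each other and KK-equivalent to $\C$. Every amenable trace on $B$ is quasidiagonal, and $A$ has a faithful amenable trace which is not quasidiagonal.
\end{theorem}
\begin{proof}
The algebras $B_0$, $C$ and $R$ are RFD, hence so are $Z$, $A$ and $B$. The homotopy equivalence $B_0\subset Z$ induces a homotopy equivalence $B\subset A$. Both algebras are KK-equivalent to $\C$ because $R$ is KK-equivalent to $0$. The statement about traces on $B$ follows from Proposition \ref{good}.

Choose a faithful trace $\tau_1\in\FD(A)$. For $0<\epsilon<1$ the trace
\begin{equation}\label{faithful}
(1-\epsilon)\tau_A+\epsilon\tau_1
\end{equation}
is faithful and amenable. The quasidiagonal traces form a closed set which does not contain $\tau_A$, by Proposition \ref{bad}. So (\ref{faithful}) is not quasidiagonal when $\epsilon$ is small.
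\end{proof}

\section{An MF version}\label{MFsection}

Complete positivity was essential in Section \ref{cylinder}, and we will see in Section \ref{both} that $\tau_A$ is in fact MF. For MF-traces we therefore need a different example. Let
$$V=\Z[1/2]^3,\qquad G=V\rtimes(SL_3(\Z)\times\langle t\rangle),\qquad\Lambda=\Z^3\rtimes SL_3(\Z)\subset G,$$
where $t$ has infinite order and acts on $V$ by multiplication by $2$. Conjugation by $t$ restricts to the endomorphism $\alpha(v,h)=(2v,h)$ of $\Lambda$. The group $G$ is a finitely generated subgroup of $GL_4(\mathbb Q)$, so it is residually finite.

\subsection{Traces on $C^*(G)$}
We write $\delta_1$ for the regular trace of a group. By Bekka's theorem \cite{Bekka}, every extreme trace on $C^*(SL_3(\Z))$ is either $\delta_1$ or the normalized character of an irreducible representation of a finite quotient.

\begin{proposition}\label{characters}
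Every trace on $C^*(G)$ belongs to $\FD(C^*(G))$.
\end{proposition}
\begin{proof}
We may assume that $\tau$ is extreme. Let $\pi$ be its GNS representation, so that $M=\pi(G)''$ is a finite factor. Bessel's inequality gives the following observation.
\begin{itemize}
\item[($\ast$)] If $g\in G$ has conjugates $g_1,g_2,\dots$ such that the $\pi(g_i)$ are orthonormal in $L^2(M,\tau)$, then $\tau(g)=0$.
\end{itemize}
For a subgroup $U\subset V$, let $e_U\in M$ be the projection onto the $\pi(U)$-invariant vectors. Then $e_Ue_{U'}=e_{U+U'}$.

\medskip

{\bf Case 1: $e_{n\Z^3}=0$ for all $n\ge1$.} Fix $n$ and let $U=n(0\oplus\Z^2)$. If two translates of $U$ under $SL_3(\Z)$ span different planes, their sum has finite index in $\Z^3$, so the corresponding projections are orthogonal. Thus $e_U$ has infinitely many orthogonal conjugates, and $e_U=0$.

The vectors $(n,0,0)+u$, $u\in U$, are all conjugate under $SL_3(\Z)$. Averaging over $U$ and using the mean ergodic theorem, we get
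$$\tau((n,0,0))=\tau\big(\pi((n,0,0))e_U\big)=0.$$
Every non-zero element of $V$ is conjugate in $G$ to some $(n,0,0)$, so $\tau|_V=\delta_1$.

Each $g\in G\setminus V$ acts non-trivially on $V$. Choose $w\in V$ with $g\cdot w\ne w$. The conjugate of $g$ by $iw$ is the product of $i(w-g\cdot w)\in V$ and $g$. These conjugates, for $i\in\mathbb N$, satisfy the hypothesis of ($\ast$). Hence $\tau=\delta_1$, which lies in $\FD(C^*(G))$ by residual finiteness.

\medskip

{\bf Case 2: $e_{n\Z^3}\ne0$ for some $n$.} The projections $e_{2^{-j}n\Z^3}$ decrease with $j$ and are conjugate, so they are equal. Therefore $e_{nV}\ne0$. This projection is central, since $nV$ is normal in $G$. So $\pi$ is trivial on $nV$.

The group $V/nV$ is finite. Hence some positive power of $\pi(t)$ is central in $M$, and so is a scalar. Let $N\subset SL_3(\Z)$ be the principal congruence subgroup of level $n$, and put $Q=\pi(N)''$. The group $\pi(N)$ commutes with $\pi(V)$ and $\pi(t)$. It is normal in $\pi(G)$, and has finite index in $\pi(G)$ modulo scalars.

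Suppose first that $Q$ has a direct summand which is a matrix algebra. The conjugates of its unit under $\pi(G)$ are minimal central projections of $Q$ with the same trace. There are finitely many of them, and their sum is central in $M$, so it equals $1$. Then $Q$ is finite-dimensional. Hence so is $M$, and we are done.

Otherwise $\pi(SL_3(\Z))''$ has no finite-dimensional summand either, and Bekka's theorem gives $\tau|_{SL_3(\Z)}=\delta_1$. Let $g=vht^j$ with $v\in V$ and $1\ne h\in SL_3(\Z)$. For $\gamma\in N$,
$$\pi(\gamma g\gamma^{-1})=\pi(v)\pi(\gamma h\gamma^{-1})\pi(t^j).$$
The element $h$ has infinitely many conjugates under $N$, so $\tau(g)=0$ by ($\ast$). For a multiple $q$ of $n$, define
$$\tau_q(vht^j)=\begin{cases}\tau(vt^j),&h\equiv1\pmod q,\\0,&\text{otherwise.}\end{cases}$$
This is a trace on the quotient $G_q=(V/nV)\rtimes(SL_3(\Z/q)\times\langle t\rangle)$ of $G$, because it is the extension by zero of a $G_q$-invariant trace on the normal subgroup $(V/nV)\rtimes\langle t\rangle$. The group $G_q$ is virtually cyclic, so its extreme traces are finite-dimensional. Thus $\tau_q\in\FD(C^*(G))$. Finally, $\tau_q\to\tau$ as $q\to\infty$.
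\end{proof}

\subsection{A trace on the free product}
The next lemma is the argument behind Eckhardt's non-MF wreath products \cite{Eckhardt} (see also the appendix of \cite{FSS}). We include the proof.

\begin{lemma}\label{commutant}
Suppose that $f:C^*(G)\to\mathcal M$ lifts to a unital $\ast$-homomorphism into $\prod M_{n_k}/\oplus M_{n_k}$. Then every element of $\mathcal M$ that commutes with $f(\alpha(\Lambda))$ also commutes with $f(\Lambda)$.
\end{lemma}
\begin{proof}
Represent the lift by unitaries $u_k(g)\in M_{n_k}$, $g\in G$. The unitaries $\operatorname{Ad}u_k(g)$ on $L^2(M_{n_k},\tr)$ are approximately multiplicative in operator norm. They define a unital $\ast$-homomorphism
$$\Theta:C^*(G)\to\prod B(L^2(M_{n_k}))\big/\oplus B(L^2(M_{n_k}))$$
into a finite C*-algebra. We have $p_\Lambda\le p_{\alpha(\Lambda)}=tp_\Lambda t^{-1}$, so finiteness gives $\Theta(p_\Lambda)=\Theta(p_{\alpha(\Lambda)})$.

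The target of $\Theta$ acts on the Hilbert space ultraproduct of the $L^2(M_{n_k})$. In this space $\Lambda$ and $\alpha(\Lambda)$ therefore have the same invariant vectors. It contains $\mathcal M$, on which $g\in G$ acts by conjugation with $f(g)$.
\end{proof}

\begin{theorem}\label{mainMF}
Every trace on $C^*(G)$ is quasidiagonal. The algebra $C^*(G)\ast C[0,1]$ is homotopy equivalent to $C^*(G)$ and has an amenable trace $\tau$ which is not MF. Moreover, no trace dominating a positive multiple of $\tau$ is MF.
\end{theorem}
\begin{proof}
The first statement follows from Proposition \ref{characters}. Let $x$ be the identity function in $C[0,1]$. The $\ast$-homomorphisms that fix $C^*(G)$ and send $x$ to $sx$, $s\in[0,1]$, give the homotopy equivalence.

Fix $k$. Consider the finite quotient $F=(\Z/2^k)^3\rtimes SL_3(\Z/2^k)$ of $\Lambda$, and let $\lambda$ be the representation of $\Lambda$ on $\ell^2(F)$ by left translations. Let $F_j\subset F$ be the image of $\alpha^j(\Lambda)$, and let $\gamma_0=(1,0,0)\in\Z^3\subset\Lambda$. For $0\le j<k$ we have $[F_j:F_{j+1}]=8$, and the image of $\alpha^j(\gamma_0)$ lies in $F_j\setminus F_{j+1}$.

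Choose a set $X_j$ of representatives for the right cosets of $F_j$ in $F$, and let $q_j$ be the projection onto $\ell^2(F_{j+1}X_j)$. Then $\tr q_j=1/8$, the projection $q_j$ commutes with $\lambda(\alpha^{j+1}(\Lambda))$, and it is orthogonal to its conjugate by $\lambda(\alpha^j(\gamma_0))$.

Let $\Pi_k$ be the representation of $G$ induced from $\lambda$. Its space contains the orthogonal subspaces $K_j=t^{-j}\otimes\ell^2(F)$, $j\in\Z$, and $t$ maps $K_j$ onto $K_{j-1}$. For $j\ge0$ the subspace $K_j$ is invariant under $\Lambda$, which acts on it by $\lambda\circ\alpha^j$. Let $P_k$ be the projection onto $K_0\oplus\dots\oplus K_{k-1}$. Extend $\Pi_k$ to the free product by letting $x$ act as $q_0\oplus\dots\oplus q_{k-1}$ on this subspace and as $0$ on its complement.

The projection $P_k$ commutes with $\Lambda$ and $x$, and
$$\|[\Pi_k(t),P_k]\|_{\HS}^2=2|F|=\tfrac2k\Tr P_k.$$
So (\ref{Folner}) holds, and we obtain an amenable trace $\tau$ on the free product. In its GNS representation $x$ commutes with $\alpha(\Lambda)$. It does not commute with $\gamma_0$, since
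$$\tau(x^2)=\tfrac18,\qquad\tau(x\gamma_0x\gamma_0^{-1})=0.$$

Suppose that a trace $\tau'$ dominates a positive multiple of $\tau$. Then the GNS von Neumann algebra of $\tau$ is a direct summand of that of $\tau'$. So the latter also has an element commuting with $\alpha(\Lambda)$ but not with $\Lambda$. If $\tau'=\tr\circ f$ were MF, then $f$ would extend to an embedding of this von Neumann algebra into $\mathcal M$, contradicting Lemma \ref{commutant}.
\end{proof}

\begin{corollary}\label{MFRFD}
There are homotopy equivalent separable unital RFD C*-algebras $A'$ and $B'$ such that every trace on $B'$ is quasidiagonal, hence MF, and $A'$ has a faithful hyperlinear trace which is not MF.
\end{corollary}
\begin{proof}
Let $B'$ be the quotient of $C^*(G)$ by the common kernel of its finite-dimensional representations, and let $A'=B'\ast C[0,1]$. Then $A'$ is homotopy equivalent to $B'$, and it is RFD by \cite{EL}. By Proposition \ref{characters}, every trace on $C^*(G)$ factors through $B'$ and lies in $\FD(B')$.

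In particular, the GNS representation of the trace $\tau$ from Theorem \ref{mainMF} factors through $A'$. The resulting trace on $A'$ is hyperlinear, because hyperlinearity depends only on the tracial GNS algebra. Its average with a faithful trace in $\FD(A')$ is faithful and hyperlinear. This average is not MF, by (T1) and the last statement of Theorem \ref{mainMF}.
\end{proof}

\section{An application: The Tikuisis--White--Winter theorem}

Theorem \ref{main} already gives a faithful amenable trace which is not quasidiagonal on a quasidiagonal algebra satisfying the UCT. An inductive limit of the kind used in \cite{Dadarlat} makes the algebra simple.

\begin{theorem}\label{simple}
There is a simple separable unital quasidiagonal C*-algebra which satisfies the UCT and has an amenable trace that is not quasidiagonal.
\end{theorem}
\begin{proof}
Let $A$ and $\tau_A$ be as in Section \ref{cylinder}. Choose a separating sequence of unital representations $\theta_n:A\to M_{l_n}$ in which each term occurs infinitely often. Given positive integers $m_n$, put $k_1=1$, $k_{n+1}=k_n(m_n+l_n)$ and $A_n=M_{k_n}(A)$. Embed $A_n$ in $A_{n+1}$ by the amplification of
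$$y\mapsto\diag(\underbrace{y,\dots,y}_{m_n},\theta_n(y)\otimes1_A),$$
and let $A_\infty$ be the inductive limit. It is quasidiagonal, being the closure of an increasing union of RFD algebras. Every non-zero element of $A_n$ acquires a non-zero scalar block at a later stage, so $A_\infty$ is simple.

Compression to the first block is a ucp left inverse for $A_n\to A_{n+1}$. Hence there are ucp maps $A_\infty\to A_n$ which converge pointwise to the identity of $A_\infty$. By \cite[Proposition 2.6, Lemma 2.7]{MN}, such a limit is KK-equivalent to the homotopy colimit of the system. Each $A_n$ is KK-equivalent to $\C$, so $A_\infty$ satisfies the UCT.

Identify traces on $A_n$ with traces on $A$, and put $s_n=m_n/(m_n+l_n)$. Restriction from $A_{n+1}$ to $A_n$ sends $\tau$ to $s_n\tau+(1-s_n)\tr\circ\theta_n$. Therefore the amenable traces
$$\tau_n=\Big(\prod_{i\ge n}s_i\Big)\tau_A+\sum_{i\ge n}s_n\cdots s_{i-1}(1-s_i)\,\tr\circ\theta_i$$
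are compatible. By (T3) they define an amenable trace $\tau_\infty$ on $A_\infty$. Choose the $m_n$ so that $\prod_is_i$ is close to $1$. Then the restriction of $\tau_\infty$ to $A_1=A$ is close to $\tau_A$, and so it is not quasidiagonal. Hence neither is $\tau_\infty$.
\end{proof}

\section{An application: Amenable MF-traces}\label{both}

\begin{theorem}\label{amenableMF}
There is a faithful trace on a separable unital RFD C*-algebra which is amenable and MF but not quasidiagonal.
\end{theorem}
\begin{proof}
We use the notation of Section \ref{cylinder} and show that the trace (\ref{faithful}) is MF. The trace $\tau_A$ is the pullback of $\tau_C\circ\ev_1$ along the unital extension $A\to Z$ of $\id\otimes\chi$. So by (T1) it suffices to prove that $\tau_C\circ\ev_1$ is an MF-trace on $Z$.

The trace $\tau_C\circ\rho$ on $B_0$ is amenable. By Proposition \ref{good} it is the limit of $\tr\circ\theta_k$ for some representations $\theta_k:B_0\to M_{n_k}$. These define a $\ast$-homomorphism $\theta:B_0\to\mathcal M$ which lifts to $\prod M_{n_k}$.

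Let $\pi$ be the GNS representation of $\tau_C$. Since $\pi(e)=1$, we have $\pi(C)=\pi(\rho(B_0))$. Both $\pi\circ\rho$ and $\theta$ have kernel $\{y\;|\;\tau_C(\rho(y^*y))=0\}$. Therefore there is a unital $\ast$-homomorphism $f:C\to\mathcal M$ with $f\circ\rho=\theta$ and $\tr\circ f=\tau_C$.

The maps $f\circ\ev_0$ and $f\circ\ev_1$ are homotopic. The first one sends $(\eta,y)$ to $\theta(y)$, so it lifts to a $\ast$-homomorphism. By Theorem \ref{HL}, the trace $\tr\circ f\circ\ev_1=\tau_C\circ\ev_1$ is MF.
\end{proof}

\section{An application: Extensions, free products and liftings}

\begin{corollary}\label{permanence}
The class of separable C*-algebras whose amenable traces are all quasidiagonal is closed neither under split extensions nor under full free products with $C[0,1]$.
\end{corollary}
\begin{proof}
The algebras in Theorem \ref{main} fit into a split extension
$$0\to C_0(0,1]\otimes C\otimes R\to A\to B\to0.$$
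The ideal is a cone, so its amenable traces are quasidiagonal by \cite{BCW}. The statement about free products follows from Theorem \ref{mainMF}.
\end{proof}

For an exact algebra, quasidiagonality of all amenable traces is equivalent to a lifting property for $\ast$-homomorphisms into $\mathcal M$ \cite[Proposition 31]{Shulman}. That lifting property is always homotopy invariant \cite[Theorem 30]{Shulman}. In general it is strictly stronger than the property of traces.

\begin{corollary}\label{lifting}
There is a $\ast$-homomorphism $f:C^*(G)\to\mathcal M$ which has a ucp lift and whose trace is quasidiagonal, but which does not lift to a discrete asymptotic homomorphism.
\end{corollary}
\begin{proof}
The amenable trace $\tau$ of Theorem \ref{mainMF} equals $\tr\circ f_1$ for a $\ast$-homomorphism $f_1:C^*(G)\ast C[0,1]\to\mathcal M$ with a ucp lift. Let $f$ be its restriction to $C^*(G)$. The trace $\tr\circ f$ is quasidiagonal by Proposition \ref{characters}. The map $f_1$ is homotopic to the composition of $f$ with the retraction $x\mapsto0$ onto $C^*(G)$. If $f$ lifted to a discrete asymptotic homomorphism, then $\tau$ would be MF by Theorem \ref{HL}, contrary to Theorem \ref{mainMF}.
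\end{proof}

\end{document}
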